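\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Sk}{\mathcal{S}^*(k)}
\newcommand{\Tk}{\mathcal{T}_k}

\title{A Short Proof of the Finiteness of Prime Critically Frustrated Signed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The frustration index of a signed graph is the least number of edges that meet all its negative cycles. A signed graph of index $k$ in which every edge deletion lowers the index is called critically $k$-frustrated. Such a graph is called prime if it is irreducible and any two of its negative cycles share an edge. Zhiqian Wang recently used medial graphs to prove that there are finitely many prime graphs for each $k$, with at most $4k^2-2k-3$ edges when $k\ge 3$. We give a short proof by computing a sum of signed areas in two ways: the sum is $4k(k-1)$, and every vertex contributes at least $2$. This bounds the number of edges by $3k(k-1)$, which is best possible for every $k\ge2$. A second count of the same kind recovers Wang's lower bound and structural description.
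\end{abstract}

\section{Introduction}
Graphs are finite and may have loops and parallel edges. In a \textit{signed graph} $(G,\sigma)$, the \textit{signature} $\sigma$ divides the edges into positive and negative ones. The sign of a cycle is the product of the signs of its edges. \textit{Switching} reverses all signs in an edge cut, and two signatures are related by switching exactly when they make the same cycles negative \cite{Zas}.

The \textit{frustration index} $l(G,\sigma)$ is the least number of negative edges that can be reached by switching. It is also the least number of edges that meet all negative cycles. A signature that attains this number is \textit{minimum}, and a signed graph of index $k$ is \textit{$k$-frustrated}. Cappello and Steffen \cite{CS} began the study of the minimal signed graphs of a given index.

\begin{definition}
A $k$-frustrated signed graph is \emph{critically $k$-frustrated}, or \emph{critical}, if deleting any one edge lowers its index. Equivalently, each of its edges is negative in some minimum signature.
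\end{definition}

To \textit{subdivide} a bundle of $t$ parallel edges of equal sign is to replace it by two bundles of $t$ edges meeting at a new vertex, one positive and one of the original sign. A signed graph that does not arise in this way is \textit{irreducible}.

\begin{definition}
An irreducible critical signed graph is \emph{prime} if any two of its negative cycles have a common edge. The family of prime critically $k$-frustrated signed graphs is denoted by $\Sk$.
\end{definition}

Cappello, Naserasr, Steffen and Zhouningxin Wang \cite{CNSW} proposed the following.

\begin{conjecture}\label{conj}
Each of the families $\Sk$ has finitely many members.
\end{conjecture}

The only member of $\mathcal S^*(1)$ is a negative loop \cite{CS}. The case $k=2$ was also settled in \cite{CS}, the case $k=3$ in \cite{CNSW}, and the cases $k=4,5$ in \cite{W45}. Zhiqian Wang \cite{W} then proved the conjecture, together with a structural description and the bounds $2k^2-k\le|E(G)|\le 4k^2-2k-3$ for $k\ge3$. We reprove these three results and make the upper bound sharp. Below, $\Tk$ is the delta-wye equivalence class of the $k\times k$ M\"obius grid. This and the other topological terms are explained in Section 2.

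\begin{theorem}\label{core}
Let $(G,\sigma)\in\Sk$ with $\sigma$ minimum. Then $G$ has a forest $F$ of positive edges, possibly empty, such that $G/F$ belongs to $\Tk$ and its inherited signature is projective and $k$-frustrated.
\end{theorem}

\begin{theorem}\label{expansion}
Let $k\ge4$. The members of $\Tk$ and their tree expansions embed uniquely in $\RP$. A signed graph $(G,\sigma)$ with exactly $k$ negative edges lies in $\Sk$ if and only if
\begin{itemize}
\item it is a positive tree expansion of a member of $\Tk$ with a projective, $k$-frustrated signature, and
\item in its unique embedding, $\rho(G\setminus e)<k$ for all edges $e$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{size}
If $k\ge2$ and $(G,\sigma)\in\Sk$, then
\[
2k^2-k\le |E(G)|\le 3k(k-1).
\]
The upper bound is attained for every $k\ge 2$. In particular, Conjecture \ref{conj} is true.
\end{theorem}

The proof in \cite{W} contracts $G$, passes to a medial graph, empties its lenses by delta-wye moves, and determines how its strands pair up. It relies on the classification of circular planar graphs and on a theorem of Randby \cite{Ran}.

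There is a second route through the literature. By Lemma \ref{dual} below, the members of $\Sk$ are dual to the $k$-irreducible triangulations of $\RP$. These are finite in number by Malni\v c and Nedela \cite{MN}, and Gao, Richter and Seymour \cite{GRS} bounded their size by $k^{O(k)}$. Delecroix, Fontaine and de Mesmay \cite{DFM} recently obtained the bound of $4k^2$ edges. They too pass to a medial graph, which they study through Schrijver's theory of tight systems of curves.

Our proof of finiteness uses none of these results, and it needs no minors, medial graphs or local moves. Like \cite{W}, it starts from the theorem of \cite{CS} that $G$ is a cubic graph in $\RP$. We cut the dual triangulation open to a disk, and map the disk to the plane by the distances to two consecutive boundary points. The signed areas of all these images add up to $4k(k-1)$, while criticality forces each triangle to contribute at least $2$.

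This sum of areas is due to Ivanov \cite{Iv}, who used it to bound the area of a disk from below. Cossarini \cite[Section 11]{Cos} gave a discrete version for disks made of squares. What we add is a local estimate in the opposite direction for critical triangulations.

Section 2 collects the background and one lemma on shortest paths. Finiteness is proved in Subsections 3.1 and 3.2. The lower bound and the structural theorems follow in Subsections 3.3 and 3.4.

\section{Preliminaries}
A closed curve in $\RP$ is \textit{essential} if it is not null-homotopic. Two closed curves in general position cross an odd number of times exactly when both are essential, and any two essential curves meet. Cutting $\RP$ along a simple essential curve gives a closed disk. A signature of a graph embedded in $\RP$ is \textit{projective} if its negative cycles are precisely the essential cycles.

\begin{theorem}[Cappello and Steffen \cite{CS}]\label{CS}
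If $k\ge2$ and $(G,\sigma)\in\Sk$, then $G$ is connected and cubic, and it has an embedding in $\RP$ for which $\sigma$ is projective.
\end{theorem}

In their drawing, the negative edges of a minimum signature pass once through the crosscap and the other edges avoid it. Since $G$ is connected and has an essential cycle, the embedding is \textit{2-cell}, that is, all faces are open disks.

A \textit{disk graph} is a connected graph with positive edge lengths, drawn without crossings in a closed disk whose boundary is a cycle of the graph. We write $d$ for its distance function. Cycles and faces are oriented counterclockwise. For boundary vertices $p$ and $q$, we write $[p,q]$ for the set of boundary vertices from $p$ to $q$ in this direction, both included.

Given vertices $p$ and $q$, put $\phi(u)=(d(p,u),d(q,u))\in\mathbb R^2$. For a cycle $Z=u_1\ldots u_m$, with $u_{m+1}=u_1$, let
\[
A_{p,q}(Z)=\frac12\sum_{j=1}^m\det\bigl(\phi(u_j),\phi(u_{j+1})\bigr)
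\]
be the signed area of the polygon $\phi(Z)$. The two directions of an edge give opposite terms, so
\begin{equation}\label{add}
A_{p,q}(Z)=\sum_{f\text{ a face inside }Z}A_{p,q}(f).
\end{equation}

The next lemma will control the signs of these areas.

\begin{lemma}\label{sector}
In a disk graph, let $ab$ be a counterclockwise edge of a face, and let $c$ be a third vertex of that face. Let $p$ and $q$ be boundary vertices with
\[
d(p,a)-d(p,b)<d(q,a)-d(q,b).
\]
Suppose that a shortest $p$--$c$ path contains $a$ and a shortest $q$--$c$ path contains $b$. Then for every $r\in[p,q]$, some shortest $r$--$c$ path contains $a$ or $b$.
\end{lemma}
\begin{proof}
Let $P$ and $P'$ be the parts of the two given paths from $p$ to $a$ and from $q$ to $b$. They avoid $c$. They are also disjoint, since exchanging their tails at a common vertex would give $d(p,b)+d(q,a)\le d(p,a)+d(q,b)$. Hence $P$, $ab$ and $P'$ form a path $W$ from $p$ to $q$.

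Enlarge the disk slightly and prolong both ends of $W$ to the new boundary. Then $W$ divides the disk into two sides. The given face, and hence $c$, lies on its left, while $r$ lies on $W$ or on its right. So a shortest $r$--$c$ path meets $P$ or $P'$. From the meeting point onwards, reroute it along the corresponding given path.
\end{proof}

The rest of this section is not needed for finiteness. The \textit{representativity} $\rho(H)$ of a graph $H$ embedded in $\RP$ is the least number of points in which a simple essential curve meets $H$. It does not increase when edges are deleted or contracted in the surface.

The $k\times k$ \textit{M\"obius grid} consists of the plane grid on $\{1,\ldots,k\}^2$ and $k$ further edges through the crosscap, joining $(i,1)$ to $(k+1-i,k)$. A \textit{delta-wye move} replaces the three edges of a triangular face by a new vertex joined to its three corners, or does the reverse. The class $\Tk$ consists of the embedded graphs obtainable from the M\"obius grid by such moves. All of them have $2k^2-k$ edges.

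A \textit{tree expansion} of an embedded graph of minimum degree at least $3$ is a cubic graph obtained by replacing each vertex of degree at least $4$ by a tree drawn in a small disk around it. It is \textit{positive} if all new edges are positive.

As in \cite{W}, the structural statements draw on the following classical results.

\begin{theorem}[Randby \cite{Ran}]\label{randby}
The graphs embedded in $\RP$ that are minor-minimal subject to $\rho\ge k$ are exactly the members of $\Tk$.
\end{theorem}

\begin{theorem}[Robertson and Vitray \cite{RV,Vit}; see also \cite{Moh}]\label{RV}
Let $H$ be a connected graph embedded in $\RP$.
\begin{enumerate}
\item[(1)] If $\rho(H)\ge3$, then $H$ has a simple $3$-connected minor whose induced embedding has the same representativity.
\item[(2)] If $H$ is simple and $3$-connected and $\rho(H)\ge4$, then its embedding in $\RP$ is unique up to homeomorphism.
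\end{enumerate}
\end{theorem}

\section{Finiteness of $\Sk$}
From now on $k\ge2$, unless stated otherwise.

\subsection{Frustration index and the dual triangulation}
The dual $G^*$ of a 2-cell embedded cubic graph is a triangulation, not necessarily simple. It is \textit{$k$-irreducible} if its shortest essential cycles have length $k$ and every edge lies on one of them.

\begin{lemma}\label{dual}
Let $G$ be a cubic graph, 2-cell embedded in $\RP$, with a projective signature $\sigma$. The negative edge sets of the minimum signatures are exactly the duals of the shortest essential cycles of $G^*$. Moreover, the following are equivalent: $(G,\sigma)\in\Sk$; $(G,\sigma)$ is critically $k$-frustrated; $G^*$ is $k$-irreducible.
\end{lemma}
\begin{proof}
The signatures obtained from $\sigma$ by switching are the projective ones. By the parity of crossings, the edges crossed by an essential cycle of $G^*$ form the negative set of a projective signature. Conversely, every facial walk is positive under a projective signature, so the duals of the negative edges decompose into cycles. An essential cycle of $G$ crosses one of these an odd number of times, and that one is essential. This proves the first assertion, and with it the equivalence of the last two conditions.

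Primality is automatic. Two negative cycles are essential, so they share a vertex, and hence an edge because $G$ is cubic. Also $G$ is irreducible, because subdividing creates a vertex of even degree.
\end{proof}

\begin{lemma}\label{cut}
Let $K$ be a connected graph with positive edge lengths embedded in $\RP$. Let $C$ be an essential cycle of $K$ made of $k$ edges of length $1$. Cut along $C$ to obtain a disk graph $D$ with boundary $v_0v_1\ldots v_{2k-1}$, indices modulo $2k$.
\begin{enumerate}
\item[(1)] $C$ is a shortest essential cycle if and only if $d(v_i,v_{i+k})=k$ in $D$ for all $i$. In that case $d(v_i,v_{i+j})=j$ for $0\le j\le k$.
\item[(2)] If every edge of $K$ lies on a shortest essential cycle, and $C$ is one of these, then every edge of $D$ lies on a shortest path between two boundary vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
An essential closed walk of $K$ meets $C$, so it splits into pieces that are walks of $D$ between boundary vertices. Replacing a piece by another walk of $D$ with the same ends does not change the homotopy class. Hence the pieces of a shortest essential cycle are shortest paths of $D$.

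A half of the boundary closes up to $C$. So if $C$ is shortest, then each half of the boundary is a shortest path, and so are its subpaths. This proves (2) and one direction of (1).

Conversely, suppose that each half of the boundary is a shortest path. Then all pieces of an essential closed walk can be replaced by boundary paths without increasing the length. The resulting essential walk lies in $C$, so its length is at least $k$.
\end{proof}

Now fix $(G,\sigma)\in\Sk$ with $\sigma$ minimum, embedded as in Theorem \ref{CS}. By Lemma \ref{dual}, the duals of the negative edges form a shortest essential cycle $C$ of $G^*$. Give all edges of $G^*$ length $1$ and cut along $C$. We obtain a disk graph $T$ with boundary $B=v_0\ldots v_{2k-1}$, to which both parts of Lemma \ref{cut} apply. Its faces are triangles, one for each vertex of $G$. By part (2) it has no loops, so each triangle has three distinct corners.

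\subsection{Counting triangles}

\begin{proposition}\label{triangles}
$T$ has at most $2k(k-1)$ triangles.
\end{proposition}
\begin{proof}
Outside each edge $v_iv_{i+1}$ of $B$, add a vertex $v_{i+1/2}$ joined to $v_i$ and $v_{i+1}$ by edges of length $\frac12$. Distances between old vertices do not change. The enlarged disk graph has $4k$ boundary vertices $v_s$, where $s=0,\frac12,\ldots,2k-\frac12$. Write $A_s=A_{v_s,v_{s+1/2}}$.

For $s=0$, the image of $B$ is the parallelogram with corners
\[
(0,\tfrac12),\quad(1,\tfrac12),\quad(k,k-\tfrac12),\quad(k-1,k-\tfrac12),
\]
which are the images of $v_0,v_1,v_k,v_{k+1}$. Its signed area is $k-1$. For $s=\frac12$ we get the same polygon with the coordinates exchanged and the direction reversed, and so the same signed area. Shifting indices gives
\begin{equation}\label{total}
\sum_s A_s(B)=4k(k-1).
\end{equation}
By \eqref{add}, it is enough to show that $\sum_sA_s(\Delta)\ge2$ for each triangle $\Delta$ of $T$.

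Let $a,b,c$ be the corners of $\Delta$ in counterclockwise order. The \textit{type} of a boundary vertex $r$ is the set of corners nearest to $r$, written without braces. The remaining corners are farther from $r$ by exactly $1$. Hence, if $\chi_s\in\{0,1\}^3$ is the indicator vector of the type of $v_s$ and $\mathbf 1=(1,1,1)$, then
\[
A_s(\Delta)=\tfrac12\det(\mathbf 1,\chi_s,\chi_{s+1/2}).
\]
From $v_s$ to $v_{s+1/2}$, the difference of the distances to two corners changes by at most $1$. So one of the two types contains the other. The determinant vanishes if the types are equal or one of them is $abc$. Otherwise the type takes one step along the hexagon
\[
a\to ab\to b\to bc\to c\to ca\to a,
\]
and $A_s(\Delta)$ is $\frac12$ for a forward step and $-\frac12$ for a backward step. We show that there is no backward step and that there are at least four forward steps. We use three facts.

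\begin{enumerate}
\item[(i)] \textit{For any two corners $u$ and $w$, some type that occurs contains $u$ but not $w$.}

By Lemma \ref{cut}(2), there is a shortest path $p\ldots uw\ldots q$ with $p$ and $q$ on $B$. The type of $p$ contains $u$ but not $w$.

\item[(ii)] \textit{For any two corners $u$ and $w$, one of the types $u$ and $w$ occurs.}

Take the same path. If $p$ does not have type $u$ and $q$ does not have type $w$, then the third corner $z$ belongs to both types. This gives $d(p,z)+d(z,q)=d(p,u)+d(w,q)<d(p,q)$, which is impossible.

\item[(iii)] \textit{If the type of $p$ comes strictly before the type of $q$ in one of the lists}
\[
(a,ab,b),\qquad(b,bc,c),\qquad(c,ca,a),
\]
\textit{then the type of every $r\in[p,q]$ belongs to that list.}

By symmetry, consider the first list. It consists of the types that omit $c$, and $d(\cdot,a)-d(\cdot,b)$ takes the values $-1,0,1$ along it. Also $d(p,c)=d(p,a)+1$ and $d(q,c)=d(q,b)+1$. So Lemma \ref{sector} applies, and $c$ is not a nearest corner to $r$.
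\end{enumerate}

Suppose that the step from $v_s$ to $v_{s+1/2}$ is backward. Then (iii) applies with $p=v_{s+1/2}$ and $q=v_s$, and $[p,q]$ is the whole boundary. So some corner belongs to no type, contrary to (i).

By (ii), two of the types $a,b,c$ occur. After rotating the names, these are $a$ and $b$. By (i), one of the types $bc,c$ occurs, and so does one of the types $c,ca$. Now apply (iii) to each list, recalling that the type moves one step at a time. The first list forces the steps $a\to ab$ and $ab\to b$, the second forces $b\to bc$, and the third forces $ca\to a$. Hence $\sum_sA_s(\Delta)\ge2$.
\end{proof}

Since $G$ is cubic, $|E(G)|=\frac32|V(G)|\le3k(k-1)$. \textbf{This proves Conjecture \ref{conj}.} The following example shows that the bound cannot be lowered.

\begin{example}\label{sharp}
Take the cylindrical grid on the vertices $(j,t)$ with $j\in\mathbb Z_{2k}$ and $1\le t\le k-1$. Call $(j,t)$ \textit{even} if $j+t$ is even, and join the two even corners of each square. Add a pole at level $0$ joined to all of level $1$, and a pole at level $k$ joined to all of level $k-1$. This triangulation of the sphere has $4k(k-1)$ triangles. It is invariant under the antipodal map, which exchanges the poles and sends $(j,t)$ to $(j+k,k-t)$.

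A path between antipodal vertices either visits a pole or changes $j$ by $k$, and in both cases its length is at least $k$. An edge between two levels lies on a path of length $k$ between the poles. An edge within a level has an even end $(j,t)$. From the antipode of that end, take $|k-2t|\le k-2$ diagonal steps to level $t$ and continue horizontally, always moving the same way around the cylinder. This reaches $(j,t)$ in $k$ steps, and for one of the two ways the last step is the given edge.

Thus the antipodal quotient is $k$-irreducible and has $2k(k-1)$ triangles. By Lemma \ref{dual}, its dual with a projective signature is a member of $\Sk$ with $3k(k-1)$ edges.
\end{example}

\subsection{Counting quadrilaterals}

\begin{observation}\label{rho}
In the setting of Lemma \ref{dual}, $\rho(G)=l(G,\sigma)$. Moreover, $(G,\sigma)$ is critical if and only if $\rho(G\setminus e)<\rho(G)$ for all edges $e$.
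\end{observation}
\begin{proof}
A curve through a vertex of degree at most $3$ can be pushed aside so that it crosses at most one edge there. So we need only consider curves that avoid the vertices. Thus $\rho(G)$ is the length of a shortest essential cycle of $G^*$, which is $l(G,\sigma)$. If $(G,\sigma)$ is critical, then each edge $e$ is crossed by such a cycle, so $\rho(G\setminus e)<\rho(G)$. Conversely, the edges met by an essential curve meet all negative cycles, so $l(G\setminus e,\sigma)\le\rho(G\setminus e)$.
\end{proof}

Return to our fixed $(G,\sigma)$, which therefore has $\rho(G)=k$. Choose a forest $F$ of positive edges that is maximal subject to $\rho(G/F)=k$, and put $H=G/F$. The contraction preserves the set of faces and leaves the dual cycle $C$ untouched.

\begin{proposition}\label{quads}
$H$ has exactly $2k(k-1)$ positive edges, and hence $2k^2-k$ edges in all.
\end{proposition}
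\begin{proof}
The \textit{radial graph} of $H$ has a node for each vertex and each face of $H$. It has an edge for each corner of a face, joining that face to the vertex at the corner. Give these edges length $\frac12$, so that $\rho(H)$ is the length of a shortest essential cycle of the radial graph. Each edge $e=xy$ of $H$ is a diagonal of a quadrilateral face $xuyw$, whose other diagonal is $e^*=uw$. Contracting a non-loop $e$ collapses this quadrilateral by identifying $x$ with $y$.

Add the edges of $C$ with length $1$. They are diagonals, so they create no shorter essential cycle. Cut along $C$ to obtain a disk graph $Q$ with boundary $B$. Its faces are one quadrilateral for each positive edge of $H$ and one triangle on each edge of $B$. By Lemma \ref{cut}(1), distances between boundary vertices are the same in $Q$ as in $T$. For the rest of the proof, $d$ is the distance in $Q$. It is an integer between nodes of the same kind, and half an odd integer otherwise.

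Say that a boundary vertex $r$ \textit{selects} a corner $z$ of a quadrilateral if $r$ is strictly nearer to $z$ than to the opposite corner. The opposite corner is then at distance $d(r,z)+1$ from $r$, and the other two are at distance $d(r,z)+\frac12$. So $r$ selects at most one corner of each quadrilateral.

\medskip
\textit{Every corner is selected.} Let $xuyw$ be the quadrilateral of a positive edge $e=xy$. In $T$, the edge $e^*$ lies on a shortest path $p\ldots uw\ldots q$ between boundary vertices. Replacing each of its edges by two radial edges gives a walk of the same length in $Q$. This walk is therefore a shortest path, so $p$ selects $u$ and $q$ selects $w$.

If $e$ were a loop, it would be a closed curve in the open disk that separates $u$ from $w$ and meets $Q$ only in $x$. Our shortest path would then visit $x$ twice. Hence $F\cup\{e\}$ is a forest, and $\rho(H/e)<k$ by maximality. By Lemma \ref{cut}(1), identifying $x$ with $y$ brings two opposite vertices of $B$ to distance less than $k$. So for some $i$,
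\[
d(v_i,x)+d(y,v_{i+k})<k=d(v_i,v_{i+k}).
\]
By the triangle inequality, $v_i$ selects $x$ and $v_{i+k}$ selects $y$.

\medskip
\textit{Every quadrilateral contributes $2$.} Write $A_i=A_{v_i,v_{i+1}}$ for $i\in\mathbb Z_{2k}$. Let $f=a_0a_1a_2a_3$ be a quadrilateral in counterclockwise order, and let $p_j$ select $a_j$ for $j\in\mathbb Z_4$. Apply Lemma \ref{sector} to $p_0$, $p_1$ and the edge $a_0a_1$, first with $c=a_2$ and then with $c=a_3$. For every $r\in[p_0,p_1]$ we get
\begin{align*}
d(r,a_2)&\in\{d(r,a_0)+1,\ d(r,a_1)+\tfrac12\},\\
d(r,a_3)&\in\{d(r,a_0)+\tfrac12,\ d(r,a_1)+1\}.
\end{align*}
Now $d(r,a_1)-d(r,a_0)=\pm\frac12$. With the plus sign, the first line shows that $r$ selects $a_0$. With the minus sign, the second line shows that $r$ selects $a_1$. In the same way, every $r\in[p_j,p_{j+1}]$ selects $a_j$ or $a_{j+1}$. So each of these four arcs avoids the other two chosen vertices, and together they go around $B$ exactly once.

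The signed area of a quadrilateral is half the determinant of its diagonals. Hence $A_i(f)=\frac12$ if the selected corner changes from $a_j$ at $v_i$ to $a_{j+1}$ at $v_{i+1}$. It is $-\frac12$ for the reverse change, and $0$ if there is no change. Each of the four arcs therefore contributes $\frac12$ in total, and $\sum_iA_i(f)=2$.

\medskip
\textit{The total is $4k(k-1)$.} For each $i$, the image of $B$ is the rectangle with corners $(0,1)$, $(1,0)$, $(k,k-1)$, $(k-1,k)$, whose signed area is $2(k-1)$. The triangles along $B$ contribute nothing. Indeed, the distances from a boundary vertex to $v_j$ and $v_{j+1}$ differ by $1$, so its distance to the third corner is their mean, and the image of the triangle is a segment. By \eqref{add}, the number of quadrilaterals is $\frac12\cdot2k\cdot2(k-1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{size}}]
The upper bound follows from Proposition \ref{triangles}, and Example \ref{sharp} attains it. By Proposition \ref{quads}, $|E(G)|\ge|E(H)|=2k^2-k$.
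\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{core}}]
For $k=1$, the negative loop is the $1\times1$ M\"obius grid. Let $k\ge2$ and take $F$ and $H$ as above. Since $\rho(H)=k$, Theorem \ref{randby} shows that $H$ has a minor in $\Tk$. This minor has $2k^2-k$ edges, and by Proposition \ref{quads} so does the connected graph $H$. Hence the minor is $H$ itself.

Contracting a positive forest preserves the sign and the homotopy class of every closed walk, so the signature of $H$ is projective. It has $k$ negative edges. Every switching of $H$ lifts to a switching of $G$ with the same negative edges, so $H$ is $k$-frustrated.
\end{proof}

\subsection{Tree expansions}

\begin{proof}[\textbf{Proof of Theorem \ref{expansion}}]
A member of $\Tk$ is minor-minimal subject to $\rho\ge k$, so it is simple and $3$-connected by Theorem \ref{RV}(1). A tree expansion arises from it by repeatedly splitting a vertex into two adjacent vertices of degree at least $3$. This keeps the graph simple and $3$-connected \cite{Tut}, and does not lower $\rho$. Both uniqueness statements now follow from Theorem \ref{RV}(2).

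Let $(G,\sigma)$ have exactly $k$ negative edges. If it lies in $\Sk$, then $\sigma$ is minimum and $G$ is cubic. So Theorem \ref{core} gives the first condition, and Observation \ref{rho} gives the second.

Conversely, assume both conditions. By the first, $G$ is cubic and 2-cell embedded, $\sigma$ is projective, and $\rho(G)\ge k$. Observation \ref{rho} gives $k\le\rho(G)=l(G,\sigma)\le k$. By the same observation, the second condition makes $(G,\sigma)$ critical. Hence $(G,\sigma)\in\Sk$ by Lemma \ref{dual}.
\end{proof}

\section{Acknowledgements}
Several ingredients are borrowed. Exchanging the tails of two shortest paths is a standard device, and Lemma \ref{sector} plays the role of Ivanov's result on the cyclic order of gradients \cite{Iv}. Contracting positive edges for as long as possible is the first step of Wang's proof of Theorem \ref{core} in \cite{W}, and a dual reduction appears in \cite{DFM}. The area count in Proposition \ref{quads} is close to the case of equality in Cossarini's inequality \cite[Theorem 11.3]{Cos}.

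\end{document}
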